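# Hat guessing on cycles and cactus graphs by colouring one edge at random

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chizewer, McInnis, Sohrabi and Kaistha classified the winning hat games on cycles and deduced the hat guessing number of every cactus graph. We give a short proof of both theorems from first principles. Two averaging arguments replace their case analysis. We also give a short proof of Szczechla's three-colour theorem, which they use as a black box.

## 1. Introduction

In the game $(G,h)$, a player sits at each vertex $v$ of a graph $G$ and receives a hat with a colour from a set $V_v$ of size $h(v)$, the *hatness* of $v$. A *strategy* gives each player a function $f_v$ that guesses her colour from the colours of her neighbours. The game *wins* if some strategy makes at least one player right on every colouring, and otherwise it *loses*. The *hat guessing number* $\mathrm{HG}(G)$, which goes back to [2], is the largest $q$ for which the game with $h\equiv q$ wins. A *cactus* is a connected graph in which any two cycles share at most one vertex.

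We prove the two main theorems of Chizewer, McInnis, Sohrabi and Kaistha [3].

**Theorem 1.** *Let $C$ be a cycle of length $n$, and let $h\ge2$. The game $(C,h)$ wins if and only if at least one of the following holds.*

- *(i) $h\le3$, and $n=4$ or $3\mid n$.*
- *(ii) $n=3$ and $\sum_v 1/h(v)\ge1$.*
- *(iii) The game on some proper subgraph of $C$ wins.*
- *(iv) $h\le4$, and three consecutive vertices, read in either direction, have hatnesses $(2,3,3)$ or $(3,2,3)$.*

**Theorem 2.** *Let $G$ be a cactus with at least one edge.*

- *If $G$ has at least two triangles, then $\mathrm{HG}(G)=4$.*
- *If $G$ has at most one triangle, but has at least two cycles or a cycle whose length is $4$ or divisible by $3$, then $\mathrm{HG}(G)=3$.*
- *In all other cases $\mathrm{HG}(G)=2$.*

### Previous proofs

Szczechla [7] settled the case $h\equiv3$ of Theorem 1. He attached a characteristic $\chi\in\{0,1,2,3\}$ to a winning strategy and analysed each value separately. The game $(4,3,\dots,3)$ on a cycle was shown to lose in [7] for $n>4$ and in [1] for all $n$. Kokhas, Latyshev and Retinsky [5] settled $n=3$ and $n=4$, proved that (iv) is sufficient, and conjectured the answer when $h\le4$ and some hatness is $2$.

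The classification was completed in [3] and in McInnis's thesis [6]. The proof in [3] quotes Szczechla's theorem and the results of [5]. It then treats two configurations with $h\le4$, one of them in three subcases. For larger hatnesses it uses two deletion lemmas and five further configurations. Its proof of Theorem 2 also uses the classification of three-colour games in [4].

### What is new

The theorems are known, and the contribution is the proof. As in [3] and [7], we cut the cycle open by colouring two adjacent vertices. There are three simplifications.

1. Hatnesses of $5$ or more are excluded by one choice of edge and the union bound $\frac12+\frac13<1$ (Section 3.1).
2. All remaining non-constant games, including those in the conjecture, are handled by a single inequality for four consecutive vertices (Section 3.2):
$$\frac{6-h(t)}{h(u)}+\frac{6-h(w)}{h(v)}\ge2.$$
3. For $h\equiv3$, one short colouring argument excludes Szczechla's cases $\chi=0,1,2$ together, and an invariant modulo $3$ finishes the proof (Section 3.3).

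No result about hat games is assumed. Sections 2 and 4 reprove the known elementary tools and winning strategies.

## 2. Elementary tools

A game wins if it wins on a subgraph. Lowering hatnesses preserves winning, since a guess of a discarded colour can be replaced by any other guess.

We often use the following observation. Fix a strategy, colour some vertices, and give each remaining vertex a list of allowed colours. If the remaining graph loses with the list sizes as hatnesses, then it can be coloured from the lists so that all its players are wrong.

The next two lemmas are from [5].

**Lemma 3.** *A game on a complete graph wins if and only if $\sum_v1/h(v)\ge1$.*

*Proof.* On a random colouring, $v$ is right with probability $1/h(v)$, so the condition is necessary. Conversely, let the colours of $v$ be the multiples of $1/h(v)$ in $\mathbb R/\mathbb Z$. Cover $\mathbb R/\mathbb Z$ by half-open arcs $I_v$ of length $1/h(v)$. Player $v$ guesses the unique colour that puts the sum of all colours in $I_v$. ∎

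**Lemma 4.** *Let $G=G_1\cup G_2$, where $G_1$ and $G_2$ share only the vertex $v$.*

*(a) If $(G_1,h_1)$ and $(G_2,h_2)$ win, then $G$ wins with hatness $h_1(v)h_2(v)$ at $v$ and the other hatnesses unchanged.*

*(b) If $(G,h)$ wins, and $(G_2,h)$ loses when $h(v)$ is replaced by $2$, then $(G_1,h)$ wins.*

*Proof.* (a) Regard the colour of $v$ as a pair, and play the game on $G_i$ with its $i$th coordinate. If all other players are wrong, then $v$ is right in both coordinates.

(b) Fix a winning strategy on $G$. Given the colours of the neighbours of $v$ in $G_1$, call a colour of $v$ *covered* if some player of $G_2$, possibly $v$, is right however $G_2-v$ is coloured. Two covered colours would give a winning strategy on $G_2$ with two colours at $v$. So at most one colour is covered.

On $G_1$, let $v$ guess the covered colour if there is one, and let the others play as before. If all of them were wrong, the colour of $v$ would be uncovered. The colouring would then extend to one that defeats the strategy on $G$. ∎

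Call a sequence of integers *sparse* if all its terms are at least $2$ and between any two $2$s there is a term at least $5$. Raising terms preserves sparseness. So does the following *halving* operation, at either end:

$$(2,a_1,a_2,\dots,a_k)\ \longmapsto\ (\lceil a_1/2\rceil,a_2,\dots,a_k).$$

Indeed, $a_1\ge3$, so the new first term is at least $2$. If it equals $2$, then $a_1\le4$, so no term that is at least $5$ has been lost.

**Lemma 5.** *A path with $h\ge2$ loses if and only if its hatness sequence is sparse.*

*Proof.* The edge $(2,2)$ wins by Lemma 3, so every path $(2,4,\dots,4,2)$ wins by Lemma 4(a). Hence a path that is not sparse wins.

For sparse paths use induction. A single vertex loses. Otherwise let $u,v$ be the first two vertices. If $h(u)\ge3$, the edge $uv$ loses with two colours at $v$, so Lemma 4(b) lets us delete $u$. If $h(u)=2$, give $u$ the colour she guesses least often. At least half the colours of $v$ make her wrong. Restricting $v$ to these leaves a shorter sparse path, by halving. ∎

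In particular, (iii) says exactly that two vertices of hatness $2$ are joined by a path on which $h\le4$.

## 3. Necessity in Theorem 1

Fix a winning strategy on $C$. If $n=3$, Lemma 3 gives (ii). So assume that $n\ge4$ and that (iii) fails. By Lemma 5, **every path in $C$ is sparse**.

Let $t,u,v,w$ be consecutive vertices. Let $H$ be the possibly empty sequence of hatnesses of the other $n-4$ vertices, read from $w$ towards $t$. For $x\in V_u$ and $y\in V_v$ put

$$L(x,y)=\{s\in V_t: f_u(s,y)\ne x\},\qquad R(x,y)=\{z\in V_w: f_v(x,z)\ne y\}.$$

If we colour $u,v$ with $x,y$ and restrict $t,w$ to these lists, then $u$ and $v$ are wrong. The remaining path therefore cannot lose, so by Lemma 5:

**(A)** The sequence $\big(|R(x,y)|,\,H,\,|L(x,y)|\big)$ is never sparse.

Since a player makes exactly one guess for each view, we also have:

**(B)** For fixed $y$, each colour of $t$ is omitted from $L(x,y)$ for exactly one $x$. For fixed $x$, each colour of $w$ is omitted from $R(x,y)$ for exactly one $y$.

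Probabilities and means below refer to a uniformly random pair $(x,y)$.

### 3.1. Every hatness is at most 4

Suppose $h(b)\ge5$. If both neighbours of $b$ have hatness $2$, then $b$ has a colour she never guesses. This is impossible, because $C-b$ loses. So $b$ has a neighbour of hatness at least $3$.

We choose the edge $uv$ so that $h(v)\ge3$ and

$$(2,\,h(w),\,H,\,h(t),\,2)\quad\text{is sparse.}$$

If no vertex has hatness $2$, any edge avoiding $b$ will do. Otherwise, walk from $b$ through a neighbour of hatness at least $3$ until the first vertex $u$ of hatness $2$. Let $v\neq b$ be the vertex just before $u$. In the displayed sequence, the term $h(b)$ separates the initial $2$ from all other $2$s. The terms after the initial $2$ are the hatnesses of the sparse path $C-v$. So the sequence is sparse.

Halving at both ends shows that $(\lceil h(w)/2\rceil,H,\lceil h(t)/2\rceil)$ is sparse. By (A), every pair $(x,y)$ therefore has $|L|<h(t)/2$ or $|R|<h(w)/2$. By (B), the first event holds for at most one $x$ given $y$, and the second for at most one $y$ given $x$. Hence

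$$1\le\frac1{h(u)}+\frac1{h(v)}\le\frac12+\frac13,$$

a contradiction.

### 3.2. Either (iv) holds or all hatnesses are 3

Now $h\le4$ and every path is sparse, so at most one vertex has hatness $2$. If there is one, take it as $u$. Otherwise let $uv$ be any edge.

Define the *deficit* of a list to be $0$ if it has at least three colours, $1$ if it has two, and $2$ if it has fewer. All terms of $H$ are at least $3$. So (A) says that the deficits of $L$ and $R$ always sum to at least $2$.

Fix $y$. By (B), the lists $L(x,y)$ omit $h(t)$ colours in total. If $h(t)=3$, the deficit of a list is at most the number of colours it omits, so the deficits total at most $3$. If $h(t)=4$, deficit $1$ needs two omissions and deficit $2$ needs at least three, so the deficits total at most $2$. In both cases the mean deficit of $L$ is at most $(6-h(t))/h(u)$. The same argument applies to $R$, and so

$$\frac{6-h(t)}{h(u)}+\frac{6-h(w)}{h(v)}\ge2. \tag{1}$$

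Suppose $h(u)=2$. If both neighbours of $u$ have hatness $3$, then (iv) holds. Otherwise choose the direction so that $h(t)=4$. Then (1) reads $h(v)+h(w)\le6$. So $u,v,w$ have hatnesses $(2,3,3)$, and again (iv) holds.

If no hatness is $2$, each fraction in (1) is at most $1$, with equality only when both its hatnesses are $3$. Since the edge was arbitrary, $h\equiv3$.

### 3.3. Three colours

It remains to show that $h\equiv3$ and $n\ge5$ imply $3\mid n$. Number the vertices $1,\dots,n$ cyclically and regard the sets $V_i$ as disjoint. The lists $L$ and $R$ are defined for every pair in every $V_i\times V_{i+1}$.

**Ranks.** This preparatory step follows Szczechla [7], whose three types of edge are our three ranks.

By (A), $|L|+|R|\le4$. By (B), both sizes have mean $2$. So $|L|+|R|=4$ always, and we can define the *rank* $r(x,y)\in\{0,1,2\}$ by

$$|L(x,y)|=1+r(x,y),\qquad |R(x,y)|=3-r(x,y).$$

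Call $(x,y,z)\in V_{i-1}\times V_i\times V_{i+1}$ a *descent* if $r(x,y)>r(y,z)$.

**(D)** If $(x,y,z)$ is a descent, then $f_i(x,z)=y$.

Otherwise, fix these three colours and restrict vertices $i-2$ and $i+2$ to $L(x,y)$ and $R(y,z)$. These two vertices are distinct because $n\ge5$. The three coloured players are wrong. The two lists have total size at least $5$, so the remaining path is sparse and loses. This contradiction proves (D).

By (B), each row and column of the $3\times3$ matrix of ranks on $V_i\times V_{i+1}$ sums to $3$. So each is either $(1,1,1)$ or a permutation of $(0,1,2)$.

For a colour $y$, the triples $r(\cdot,y)$ and $r(y,\cdot)$ are of the same kind. Indeed, if $r(\cdot,y)\equiv1$ and $r(y,z)=0$, then (D) makes $L(y,z)$ empty. If $r(y,\cdot)\equiv1$ and $r(x,y)=2$, then (D) makes $R(x,y)$ empty. But no list is empty.

Call $y$ *flat* if both triples are $(1,1,1)$, and *steep* otherwise. The number of zeros in the rank matrix on $V_i\times V_{i+1}$ counts both the steep colours in $V_i$ and those in $V_{i+1}$. So either every vertex has a flat colour, or all colours are steep.

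**There are no flat colours.** Suppose there are, and choose flat $x_1\in V_1$ and $x_3\in V_3$. For any pair containing a flat colour, both lists have size $2$. Put $g=f_2(x_1,x_3)$, and let $x_4$ be the colour omitted from $R(g,x_3)$. Then $f_3(g,x_4)=x_3$, so
$$L(x_3,x_4)=V_2\setminus\{g\}.$$
Thus *both* colours $x_2\ne g$ make players $2$ and $3$ wrong, and we can postpone the choice between them.

Restrict vertex $5$ to $R(x_3,x_4)$, which makes player $4$ wrong. The path $5,\dots,n$ now has list sizes $(2,3,\dots,3)$, and its outside neighbours $4$ and $1$ are coloured. By Lemma 5 we can colour it so that all its players are wrong. Finally, $R(x_n,x_1)$ has two elements, so it contains some $x_2\ne g$. This choice makes player $1$ wrong too, a contradiction.

**An invariant.** All colours are therefore steep, so each $y\in V_i$ is the middle of exactly three descents. Player $i$ is right on exactly nine triples, one for each view $(x,z)$. By (D), these are the nine descents. So a player is right only at a descent, and every view $(x,z)$ belongs to a descent.

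Label each $V_i$ by $\mathbb Z_3$. Each rank matrix is a Latin square of order $3$, so it has the form
$$r(x,y)\equiv\pm x\pm y+\text{constant}\pmod 3.$$
(These twelve forms give all twelve such squares.) The signs of $y$ in $r(x,y)$ and $r(y,z)$ are opposite. If they were equal, some view $(x,z)$ would have $r(x,y)=r(y,z)$ for all $y$, and would belong to no descent.

Hence, when we add the $n$ ranks around a coloured cycle, the colours cancel. The sum is congruent modulo $3$ to a constant $c$ that does not depend on the colouring.

Suppose $3\nmid n$, and choose $k\in\{0,1,2\}$ with $nk\equiv c\pmod 3$. Colour $1,\dots,n$ in turn so that the first $n-1$ edges have rank $k$. The last edge then has rank $k$ too. There is no descent, so everyone is wrong, a contradiction. Thus $3\mid n$, and necessity is proved. ∎

## 4. Sufficiency in Theorem 1

Condition (iii) is trivially sufficient, and (ii) is sufficient by Lemma 3. The strategies for (i) and (iv) are essentially those of [7] and [5]. We may take the hatnesses as large as each condition allows.

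**(i), with $3\mid n$.** Use colours $x_i\in\mathbb Z_3$. Let $d_i\in\{0,1,2\}$ be the residue of $x_{i+1}-x_i$, except that $d_n$ is the residue of $x_1-x_n+1$. Player $i$ knows $d_{i-1}+d_i$ modulo $3$. The pairs $(2,1),(1,0),(2,0)$ have distinct sums modulo $3$, so exactly one value of $x_i$ gives $d_{i-1}>d_i$. She guesses that value. If everyone is wrong, all $d_i$ are equal, so their sum is $0$ modulo $3$. But their sum is $1$ modulo $3$.

**(i), with $n=4$.** Let the colours be $a,b,c,d\in\mathbb Z_3$ in cyclic order. The four players guess, respectively, that
$$p=a-b-d,\qquad p+q=a+b+c,\qquad q=c-b+d,\qquad p-q=a-c+d$$
vanish. In $\mathbb Z_3$, one of $p,\ q,\ p+q,\ p-q$ is always zero.

For (iv), give each of the two vertices of hatness $3$ the colours $0,1,*$. When neither wears $*$, they behave as vertices of hatness $2$. We use the winning paths $(2,4,\dots,4,2)$ from Lemma 5. Vertices of hatness $4$ always follow the path strategy, and guess arbitrarily if they see $*$.

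**(iv), with $b,a,c$ of hatnesses $(3,2,3)$.** Player $a$ guesses $0$ if she sees a $*$, and $1$ otherwise. If $a$ wears $1$, then $b$ and $c$ guess $*$. If $a$ wears $0$, they play on the path $C-a$.

Suppose $a$ is wrong. If she wears $1$, then $b$ or $c$ wears $*$ and is right. If she wears $0$, then neither wears $*$, and the path strategy wins.

**(iv), with $a,b,c$ of hatnesses $(2,3,3)$.** Player $b$ guesses $*$ if $c$ wears $*$, and otherwise plays the two-colour game on the edge $ab$. If $b$ wears $*$, then $a$ and $c$ play on the path $C-b$. Otherwise $a$ plays on the edge $ab$, and $c$ guesses $*$.

If $c$ wears $*$, then $b$ or $c$ is right. If not, the strategy on $C-b$ wins when $b$ wears $*$, and the strategy on $ab$ wins when she does not. ∎

## 5. Proof of Theorem 2

**Lower bounds.** An edge wins with two colours, and a cycle of length $4$ or divisible by $3$ wins with three.

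By Theorem 1, every cycle wins with hatnesses $(2,3,\dots,3)$, and a triangle wins with $(2,4,4)$. Given two cycles of $G$, join them by a shortest path, possibly a single vertex. Put the $2$ of each cycle at its end of this path, and play the game $(2,2)$ on each edge of the path. By Lemma 4(a), the union wins with hatness $4$ at every vertex of the path. So two cycles give $\mathrm{HG}(G)\ge3$, and two triangles give $\mathrm{HG}(G)\ge4$.

**Upper bounds.** The blocks of a cactus are edges and cycles. Call a block *$q$-removable* if it loses with hatnesses $(2,q,\dots,q)$. By Lemma 3, Lemma 5 and Theorem 1:

- an edge is $q$-removable for $q\ge3$;
- a cycle of length at least $4$ is $q$-removable for $q\ge4$;
- a triangle is $q$-removable for $q\ge5$.

Suppose that some block $B$ loses with $h\equiv q$ and that all other blocks are $q$-removable. A connected graph with more than one block has at least two end-blocks. So we can delete end-blocks other than $B$, one at a time, until only $B$ remains. By Lemma 4(b) each deletion preserves winning. Hence $G$ loses with $q$ colours.

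We apply this three times. In each case $B$ loses by Lemma 3 or Theorem 1.

- For any cactus, take $q=5$ and any block $B$. This gives $\mathrm{HG}(G)\le4$.
- If $G$ has at most one triangle, take $q=4$ and let $B$ be the triangle, or any block if there is none. This gives $\mathrm{HG}(G)\le3$.
- If $G$ has at most one cycle, and none of length $4$ or divisible by $3$, take $q=3$ and let $B$ be the cycle, or any edge if there is none. This gives $\mathrm{HG}(G)\le2$.

These match the lower bounds. ∎
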